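# First-order crystallisation of fermionic dipoles in closely spaced layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when the Hartree-Fock ground state of aligned fermionic dipoles in $N$ equidistant layers ceases to be uniform. Density waves of any shape and amplitude are allowed. For perpendicular dipoles and a small layer distance $d$, we prove that the known stripe instability is pre-empted by a first-order transition for every $N\ge2$. The true critical coupling has upper and lower bounds proportional to $k_Fd$, whereas the linear instability stays finite as $d\to0$ at fixed $N$. In a thick stack, with the dipoles tilted by $\theta\le35.26^\circ$, order sets in when $mD^2\cos^2\theta/\hbar^2d$ reaches $K/4\pi<0.468$, where $K$ is an optimal Lieb-Thirring constant. Stripes require at least $1/2$. Between these values the ground state is not striped, and for tilted dipoles the layers are not in phase.

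## 1. Introduction

Polar molecules in a deep one-dimensional optical lattice form planar gases which exchange no particles but still interact. A density wave in one layer therefore favours a density wave in the next. Zinner and Bruun [1] analysed this in the random phase approximation, and found a critical coupling falling as $1/N$ for $N$ closely spaced layers. Exchange was included in full by Babadi and Demler [2] for perpendicular dipoles, and by Block, Zinner and Bruun [3] for two and three layers at any tilt. Reference [3] concluded that neighbouring layers lower the critical coupling and that the stripes form in phase. Calculations with local field factors later found a second stripe phase which is shifted between layers [4], and its replacement by collapse for $N\to\infty$ [5].

All these works locate a divergence of the linear response. This shows where the uniform gas stops being a local minimum of the energy, but not where it stops being the ground state. A density functional study of the bilayer compared particular trial densities and found stripes to precede a triangular crystal [6].

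Here we treat the global problem, in the Hartree-Fock approximation used in [3]. We find the following.

(I) For perpendicular dipoles and small $k_Fd$, the true critical coupling $g_*$ is of order $k_Fd$ for every $N\ge2$. It lies strictly below the coupling $g_c$ of the linear instability, and $g_*/g_c\le6.5\,Nk_Fd$. The $1/N$ law therefore does not describe the phase boundary.

(II) For a thick stack of closely spaced layers, the threshold is asymptotically given by a universal constant of the ideal Fermi gas. It is lower than the threshold for stripes of any amplitude.

(III) Between these two thresholds, a crystal of columns leaning along the dipoles has a lower energy than every striped state. For nonzero tilt, no in-phase state is a ground state.

Bound chains of dipoles are known from [7], tilted chains from [8], and chain crystals from [9]. Our tools are the inequalities of Lieb and Thirring [10] and of Frank, Lewin, Lieb and Seiringer [11]. That localised or periodic states can beat the semiclassical kinetic energy in two dimensions is known from [10, 12]. What we add is the connection to the multilayer phase boundary, with bounds from both sides.

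## 2. System

We take $N$ layers of zero thickness, a distance $d$ apart, at zero temperature. Each has mean density $n=k_F^2/4\pi$. The dipoles point along $\hat{\mathbf p}=(\sin\theta,0,\cos\theta)$ and interact through

$$V(\vec R)=D^2\,\frac{1-3(\hat{\mathbf p}\cdot\hat R)^2}{R^3}=-D^2(\hat{\mathbf p}\cdot\nabla)^2\frac1R .\tag{1}$$

We assume $0\le\theta\le\theta_0=\arcsin(1/\sqrt3)$, so that the intralayer interaction obeys $0\le V(\mathbf r)\le D^2/r^3$. For larger angles it is attractive in some directions, and the energy of a zero-thickness layer is unbounded below.

For layers $j\ne0$ spacings apart, the planar Fourier transform of (1) is

$$V_j(\mathbf q)=-2\pi D^2q\,e^{-|j|qd}\,(\cos\theta-i\,\mathrm{sgn}(j)\sin\theta\cos\varphi)^2,\tag{2}$$

where $\varphi$ is the angle between $\mathbf q$ and the $x$-axis. We define

$$\kappa=k_Fd,\qquad U=\frac{mD^2}{\hbar^2d},\qquad u=4\pi U\cos^2\theta,\qquad g=\frac{4U\kappa}{3\pi}.\tag{3}$$

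The last of these is the coupling used in [3]. From now on $\hbar=2m=1$, so that $D^2=2Ud$, and $\int_{\mathbf k}$ means $\int d^2k/(2\pi)^2$.

## 3. Energy bounds in the Hartree-Fock approximation

A *state* consists of one-body density matrices $0\le\gamma_l\le1$, one for each layer. They have smooth kernels, mean density $n$, and a common but arbitrary lattice of periods. Spatial averages are written $\langle\cdot\rangle$. Layer $l$ has density $\rho_l(\mathbf x)=\sum_{\mathbf G}\hat\rho_l(\mathbf G)e^{i\mathbf G\cdot\mathbf x}$, variance $\sigma_l^2=\langle\rho_l^2\rangle-n^2$, and kinetic energy $\tau_l$ per area. A bar denotes the average over layers.

The energy per area and layer is $e=\bar\tau+\bar I+W$, with

$$I_l=\frac12\int d^2r\,V(\mathbf r)\,\big\langle\rho_l(\mathbf x)\rho_l(\mathbf x+\mathbf r)-|\gamma_l(\mathbf x,\mathbf x+\mathbf r)|^2\big\rangle\ \ge0,\tag{4}$$

$$W=\frac1{2N}\sum_{l\ne l'}\sum_{\mathbf G}V_{l-l'}(\mathbf G)\,\hat\rho_l(\mathbf G)^*\hat\rho_{l'}(\mathbf G).\tag{5}$$

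As in [3], exchange acts only within a layer.

Let $\Pi$ be the projector onto the Fermi disc. It has the lowest kinetic energy at density $n$, namely $2\pi n^2$. Let $e_0$ be the lowest energy of translation invariant states, which may have deformed Fermi surfaces. These states have $W=0$. Since $\int d^2r\,(1-\cos\mathbf q\cdot\mathbf r)/r^3=2\pi q$, and the mean distance between two points of the disc is less than $k_F$, we have $I[\Pi]\le\pi D^2k_Fn^2$. Hence

$$2\pi n^2\le e_0\le2\pi n^2(1+U\kappa).\tag{6}$$

We define the true threshold $U_*$ as the infimum of those $U$ for which some state has $e<e_0$. The linear threshold $U_c$ is the smallest $U$ at which the second variation of $e$ about the uniform state has a zero mode with $\mathbf q\ne0$. Such a mode is a zero-frequency pole of the conserving response function [13], which is what is computed in [2, 3]. The corresponding values of $g$ are $g_*$ and $g_c$.

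We use four estimates.

*Kinetic energy.* Define the pure number

$$K=\inf\frac{\tau-2\pi\langle\rho\rangle^2}{\langle\rho^2\rangle-\langle\rho\rangle^2},\tag{7}$$

where the infimum is over single-layer states with non-constant density. It is the periodic form of the optimal constant in the inequality of [11]. Appendix A shows that

$$0.0449\le\frac K{2\pi}\le\frac{72}{77},\qquad\text{and}\qquad\tau-2\pi n^2\ge2\pi\sigma^2\ \text{ for stripes}.\tag{8}$$

By stripes we mean any density that depends on only one Cartesian coordinate.

*Interlayer energy.* Section 5 shows that, for all $N$ and $\kappa$,

$$W\ge-u\,\overline{\sigma^2}.\tag{9}$$

*Intralayer energy.* For $\theta=0$, Appendix B gives an absolute constant $C_0$ such that every single-layer state of mean density $n$ obeys

$$I-I[\Pi]\ge-C_0U\kappa\,(\tau-2\pi n^2).\tag{10}$$

*Linear threshold.* For $\theta=0$, with exchange fully included, Appendix C gives

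$$U_c\ge\frac1{2\min(N\kappa,\,1+\kappa)}.\tag{11}$$

## 4. Results

### 4.1 Any number of layers

**Result 1.** *Let $\theta=0$. There are constants $C$ and $\kappa_0>0$ such that the following holds for all $N\ge2$.*

*(a) For any $\kappa$, the state with $\gamma_l=\Pi$ in every layer is the unique ground state if $U<K/[4\pi(1+C\kappa)]$.*

*(b) If $\kappa\le0.1$, then $U_*\le3.25$, and therefore $U_*/U_c\le6.5\,N\kappa$.*

*(c) If $\kappa<\kappa_0$, then $U_*<U_c$.*

In terms of the coupling of [3], for $\kappa\le0.1$,

$$\frac{K\,\kappa}{3\pi^2(1+C\kappa)}\le g_*\le1.38\,\kappa,\qquad\text{whereas}\qquad g_c\ge\frac2{3\pi N}.\tag{12}$$

At fixed $N$, linear response thus overestimates the critical coupling by a factor that diverges as $\kappa\to0$.

To prove (a), combine (7), (9) and (10):

$$e-e[\Pi]\ge\Big(1-\frac{4\pi U}K-C_0U\kappa\Big)(\bar\tau-2\pi n^2).$$

The last factor vanishes only if all $\gamma_l=\Pi$. This gives (a) with $C=C_0K/4\pi$.

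For (b), Appendix D.1 constructs a Slater determinant with $e<0<e_0$ whenever $\kappa\le0.1$ and $U\ge3.25$. The bound on the ratio then follows from (11). The same construction gives $U_*\le3.25/P_2(\cos\theta)$ for tilted dipoles, where $P_2$ is the Legendre polynomial.

For (c), Appendix D.2 gives numbers $N_0$ and $\kappa_1$ such that $U_*\le0.47$ for all $N\ge N_0$ and $\kappa\le\kappa_1$. By (11), $U_c>0.47$ when $\kappa<0.06$. For $N<N_0$, part (b) applies as soon as $6.5N_0\kappa<1$. This proves (c).

For $U_*<U<U_c$ the Fermi sea has no soft mode, yet it is not the ground state. This is the sense in which the transition is first order.

### 4.2 Many layers

For a thick stack, the upper and lower bounds meet.

**Result 2.** *Let $0\le\theta\le\theta_0$, and fix $u$.*

*(a) If $u<K$, then for all $N$ and $\kappa$ every state with $e\le e_0$ has*

$$\overline{\sigma^2}/n^2\le2\pi U\kappa/(K-u).$$

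*(b) If $u>K$, there is a $\delta>0$ such that, for small enough $\kappa$ and large enough $N\kappa$, some state has $e\le(2\pi-\delta)n^2$. Its layers are copies of one pattern, each displaced from the last by $d\tan\theta$ along $x$. Every state of such low energy has $\overline{\sigma^2}/n^2\ge\delta/u$.*

*(c) If $u\le2\pi$, every state with stripes in each layer has $e\ge2\pi n^2$.*

In the limit $\kappa\to0$, $N\kappa\to\infty$, the density contrast of the ground state therefore vanishes below, and is finite above, the line

$$\frac{mD^2\cos^2\theta}{\hbar^2d}=\frac K{4\pi}\le\frac{36}{77}<0.468.\tag{13}$$

For $\theta=0$, Results 1(a) and 2(b) give the stronger statement $U_*\to K/4\pi$. Stripes need a value of at least $1/2$, whatever their direction, wavelength and amplitude.

To prove (a), note that (4), (7) and (9) give $e\ge2\pi n^2+(K-u)\overline{\sigma^2}$, and compare with (6). For stripes, (8) allows $K$ to be replaced by $2\pi$, which proves (c).

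For (b), choose a single-layer state with $\tau-u\sigma^2=(2\pi-2\delta)n^2$ for some $\delta>0$. It exists by (7), and it can be rescaled to density $n$. Its intralayer energy is finite because its kernel is smooth, and by scaling it is a fixed multiple of $U\kappa n^2$. Put a copy in every layer, with layer $l$ displaced by $ld\tan\theta$ along $x$. Section 5 shows that $W/n^2\to-u\sigma^2/n^2$ as $\kappa\to0$ and $N\kappa\to\infty$. Hence $e/n^2\to2\pi-2\delta$. The last claim of (b) follows from $e\ge2\pi n^2-u\overline{\sigma^2}$.

### 4.3 Correlations between different layers

We call a state *in phase* if $\hat\rho_l(\mathbf G)=c_l(\mathbf G)\hat\rho_1(\mathbf G)$ with all $c_l(\mathbf G)>0$. This allows different amplitudes in different layers, as in the lowest trilayer mode of [1].

**Result 3.** *Let $0<\theta\le\theta_0$ and $N\ge2$. For any $U>0$ and any $\kappa$, an in-phase state can be a ground state only if its densities are independent of $x$. If $K<u\le2\pi$, $\kappa$ is small enough and $N\kappa$ is large enough, no in-phase state is a ground state.*

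The first statement is proved in section 5. The second follows from it, because densities independent of $x$ are stripes, and these are excluded by Results 2(b) and 2(c).

## 5. Classical model

The energy $W$ is that of classical dipole distributions, so its properties follow from (2) alone.

*Lower bound.* For each $\mathbf G$, (5) is a Toeplitz form in the layer index. It is bounded below by the minimum over $k$ of the sum

$$\sum_{j\ne0}V_j(\mathbf q)e^{-ijk}=-4\pi D^2q\,\mathrm{Re}\Big[(\cos\theta-i\sin\theta\cos\varphi)^2\frac z{1-z}\Big],\qquad z=e^{-qd-ik},$$

which also appears in [5]. With $t=e^{-qd}$, the number $z/(1-z)$ runs over a circle of centre $t^2/(1-t^2)$ and radius $t/(1-t^2)$. The real part above is therefore at most

$$\cos^2\theta\,\frac t{1-t}+\sin^2\theta\cos^2\varphi\,\frac t{1+t}\le\frac{\cos^2\theta}{\sinh qd}\le\frac{\cos^2\theta}{qd},$$

where we used $\theta\le\pi/4$. The sum is thus at least $-2u$. Since $\mathbf G=0$ does not contribute to (5), Parseval's identity gives (9).

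*Leaning columns.* Let layer $l$ carry the density $\rho(\mathbf x-ld\tan\theta\,\hat{\mathbf x})$, and put $\zeta=1-i\tan\theta\cos\varphi$. Then (5) becomes

$$W=-u\sum_{\mathbf G\ne0}|\hat\rho(\mathbf G)|^2\,\Phi_N(Gd),\qquad\Phi_N(s)=\mathrm{Re}\Big[s\zeta^2\sum_{j=1}^{N-1}\Big(1-\frac jN\Big)e^{-js\zeta}\Big].\tag{14}$$

We have $|\Phi_N|\le|\zeta|^2\le1/\cos^2\theta$. Moreover, $\Phi_N(s)$ differs from $\mathrm{Re}[s\zeta^2/(e^{s\zeta}-1)]$ by at most $|\zeta|^2(s/N)\sum_jje^{-js}\le|\zeta|^2/(Ns)$. Hence $\Phi_N\to\mathrm{Re}\,\zeta=1$ as $s\to0$ and $Ns\to\infty$. For a fixed pattern each $Gd$ is a fixed multiple of $\kappa$, so dominated convergence gives the limit used in Result 2(b).

This explains why stripes lose. Any pattern extended along the dipoles gains the same energy $u\sigma^2$, whatever its shape in the plane. The kinetic energy then selects the shape, and by (8) some two-dimensional patterns are cheaper than all stripes.

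*Shear.* Take an in-phase state and displace layer $l$ by $lb$ along $x$. Only $W$ changes, and

$$\frac{dW}{db}\Big|_{b=0}=-\frac{2\pi D^2\sin2\theta}{N}\sum_{l>l'}(l-l')\sum_{\mathbf G}G_x^2\,e^{-(l-l')Gd}\,c_lc_{l'}|\hat\rho_1(\mathbf G)|^2 .$$

This is strictly negative unless every occupied Fourier component has $G_x=0$, which completes the proof of Result 3.

## 6. Experimental realisations

The threshold (13) does not depend on the density. For a molecule with dipole moment $p$, one has $U\simeq14.9\,\mathrm{nm}\times(p\sqrt m)^2/d$, with $p\sqrt m$ in units of $\mathrm D\sqrt{\mathrm u}$. At $d=532$ nm, the values $U=0.468$ and $U=3.25$ correspond to $p\sqrt m\simeq4.1$ and $10.8$. Both are below the value of about $21$ for the permanent moment of $^{23}$Na$^{40}$K.

The condition of small $\kappa$ is the more restrictive one. The experimental density quoted in [3] gives $\kappa=1.1$ at this spacing. Reaching $\kappa=0.1$ needs a density about a hundred times lower, or a spacing near 50 nm.

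Like those of [2, 3], our results concern the Hartree-Fock approximation, which omits interlayer pairing. For few layers, our trial states are frozen arrays of short bound chains, and quantum fluctuations may melt them into a chain liquid [7]. Long columns are heavier and should be more robust, but we have not proved crystalline order for the full many-body problem.

## 7. Conclusions

For closely spaced layers, the Hartree-Fock phase boundary is not the linear stripe instability. For perpendicular dipoles we proved that it lies strictly lower for every $N\ge2$, and that it scales as $k_Fd$. In a thick stack it is asymptotically given by (13). Just above this line the ground state is not striped, and for tilted dipoles it is not in phase.

The value of $K$, the optimal lattice and the size of $\kappa_0$ remain open. For tilted dipoles below threshold, we have shown only that the contrast vanishes as $\kappa\to0$, not that it is exactly zero.

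## Appendix A. Kinetic energy

**Lower bound on $K$.** It is proved in [11] that a local perturbation $0\le\gamma'\le1$ of $\Pi$, with density $n+\delta\rho$, obeys

$$\mathrm{Tr}\,(-\nabla^2-k_F^2)(\gamma'-\Pi)\ge0.04493\times2\pi\int\delta\rho^2\,d^2x .$$

Let $\gamma$ be periodic with mean density $n$. Take smooth functions with $\eta^2+\chi^2=1$, where $\eta=1$ for $|\mathbf x|\le L$ and $\eta=0$ for $|\mathbf x|\ge L+1$. Apply the inequality to $\gamma'=\eta\gamma\eta+\chi\Pi\chi$. Up to $O(L)$, the trace is $\pi L^2(\tau-2\pi n^2)$ and the integral is $\pi L^2\sigma^2$. Letting $L\to\infty$ gives the bound.

**Upper bound on $K$.** Let $\psi$ be real, normalised, smooth and compactly supported. Put one copy on each site of a square lattice of density $n$, sparse enough that the supports are disjoint. The quotient in (7) is then

$$\frac{\int|\nabla\psi|^2-2\pi n}{\int\psi^4-n}\ \longrightarrow\ \frac{\int|\nabla\psi|^2}{\int\psi^4}\qquad(n\to0).$$

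For $\psi_1=(1+r)e^{-r}$, the integrals of $\psi_1^2$, $|\nabla\psi_1|^2$ and $\psi_1^4$ are $2\pi$ times $9/8$, $3/8$ and $231/512$. After normalisation, the last quotient is $2\pi\times72/77$. Approximating $\psi_1$ in $H^1$ by admissible $\psi$ gives the bound.

**Stripes.** We use a separation of variables in the manner of [14]. Suppose $\rho=\rho(y)$, and let $v(y)=4\pi\rho(y)$ on $[0,L]$ and zero elsewhere. The negative eigenvalues $E_i$ of $-\partial_y^2-v$ obey the sharp inequality $\sum_i|E_i|^{3/2}\le\frac3{16}\int v^2dy$ [10].

Let $\eta$ be a cutoff supported in $[0,L]^2$, equal to one except within unit distance of the boundary. The Pauli principle, with Dirichlet conditions in $x$, gives

$$\mathrm{Tr}\,(-\nabla^2-v)\eta\gamma\eta\ge-\sum_i\sum_{j\ge1}\Big(|E_i|-\frac{\pi^2j^2}{L^2}\Big)_+\ge-\frac{2L}{3\pi}\sum_i|E_i|^{3/2}\ge-\frac L{8\pi}\int v^2dy .$$

Dividing by $L^2$ and letting $L\to\infty$ yields $\tau-4\pi\langle\rho^2\rangle\ge-2\pi\langle\rho^2\rangle$. This is the stripe bound in (8).

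## Appendix B. Intralayer energy near the Fermi sea

Let $\theta=0$ and $\gamma=\Pi+Q$. Let $\delta f(\mathbf k)$ be the change in the momentum distribution. It is non-positive inside the Fermi disc and non-negative outside, and $\int_{\mathbf k}\delta f=0$. Therefore

$$T:=\tau-2\pi n^2=\int_{\mathbf k}|k^2-k_F^2|\,|\delta f| .$$

Below, $C$ denotes absolute constants.

**A filtered form of (7).** Let $A(\mathbf k)$ be a compactly supported Fourier multiplier with $|A|\le1$. Since $A$ commutes with $\Pi$, we have $0\le\Pi+AQA^*\le1$. Let $n'$, $\tau'$ and $\sigma'^2$ be the mean density, kinetic energy and variance of this state. Then

$$T\ge\int_{\mathbf k}(k^2-k_F^2)|A|^2\delta f=\tau'-2\pi n'^2+2\pi(n'-n)^2\ge K\big[\sigma'^2+(n'-n)^2\big].$$

The bracket is the mean square of the density of $AQA^*$, so

$$\big\langle(AQA^*)(\mathbf x,\mathbf x)^2\big\rangle\le T/K.\tag{B.1}$$

**The linear term.** The part of (4) linear in $Q$ is $\int_{\mathbf k}\Sigma\,\delta f$, where

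$$\Sigma(\mathbf k)=2\pi D^2\int_{\mathbf k',\,k'<k_F}|\mathbf k-\mathbf k'| .$$

This function is radial and convex, so it increases with $k$. The linear part equals $\int_{\mathbf k}[\Sigma(k)-\Sigma(k_F)]\,\delta f$ and is non-negative.

**The quadratic term.** The difficulty here is that $1/r^3$ is not bounded by the kinetic energy. Fix $\mathbf r$, and put

$$\lambda=\min(1,k_Fr/2),\qquad A_1=\cos(\mathbf k\cdot\mathbf r/2),\qquad A_2=\lambda^{-1}\sin(\mathbf k\cdot\mathbf r/2).$$

Both multipliers obey $|A_i|\le\max(1,k/k_F)$. Define the Hermitian $2\times2$ matrix $B_{ij}(\mathbf x)=(A_iQA_j)(\mathbf x,\mathbf x)$. With $\mathbf x_\pm=\mathbf x\pm\mathbf r/2$, the identity $e^{\pm i\mathbf k\cdot\mathbf r/2}=A_1\pm i\lambda A_2$ gives

$$Q(\mathbf x_+,\mathbf x_+)Q(\mathbf x_-,\mathbf x_-)-|Q(\mathbf x_+,\mathbf x_-)|^2=4\lambda^2\det B(\mathbf x).$$

The matrix $(A_i\Pi A_j)(\mathbf x,\mathbf x)$ is diagonal by parity, with entries at most $n$. Since $Q\ge-\Pi$, it follows that $B\ge-n$.

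Let $P$ project onto $k\le2k_F$, and let $P'=1-P$. Write $B=X+Y$, where $Y$ is the contribution of $P'QP'=P'\gamma P'\ge0$. Thus $Y\ge0$. If $B$ has eigenvalues $b_1>0>b_2$, then $b_1\le\|X\|+\mathrm{tr}\,Y$ and $|b_2|\le\min(\|X\|,n)$. In all cases, therefore,

$$\det B\ge-\|X\|^2-n\,\mathrm{tr}\,Y .$$

We bound the three contributions in turn.

1. For $k>2k_F$ we have $A_i^2\le\frac43(k^2-k_F^2)/k_F^2$. Hence $n\langle Y_{ii}\rangle\le T/3\pi$.
2. The entries of $X$ coming from $PQP$ have mean square at most $CT$. This follows from (B.1) and polarisation, since $|A_iP|\le2$.
3. The remaining entries come from $PQP'=P\gamma P'$ and its adjoint. The Cauchy-Schwarz inequality for $\gamma$, together with $\gamma\le1$, gives $|(A_iP\gamma P'A_j)(\mathbf x,\mathbf x)|^2\le(PA_i^2)(\mathbf x,\mathbf x)\,Y_{jj}\le16nY_{jj}$. By item 1, their mean square is also at most $CT$.

Thus $\langle\det B\rangle\ge-CT$, uniformly in $\mathbf r$. Finally, $\int d^2r\,\lambda^2/r^3=2\pi k_F$. The quadratic part of (4) is therefore at least $-CD^2k_FT=-2CU\kappa T$, which proves (10).

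## Appendix C. The linear threshold

Let $\theta=0$. A particle-hole mode of wave vector $\mathbf q$ is described by amplitudes $w_l(\mathbf k)$. They are supported on the set $S$ where exactly one of $\mathbf k\pm\mathbf q/2$ lies in the Fermi disc. With $\epsilon=k^2+\Sigma$, the second variation of $Ne$ is

$$\sum_l\int_{\mathbf k}\big|\epsilon_{\mathbf k+\mathbf q/2}-\epsilon_{\mathbf k-\mathbf q/2}\big||w_l|^2-2\pi D^2\sum_l\int_{\mathbf k}\int_{\mathbf k'}\big(q-|\mathbf k-\mathbf k'|\big)w_l^*(\mathbf k)w_l(\mathbf k')+\sum_{l\ne l'}V_{l-l'}(q)\int_{\mathbf k}w_l^*\int_{\mathbf k'}w_{l'} .$$

Because $\Sigma$ increases with $k$, the first term is at least $T_2=\sum_l\int_{\mathbf k}2|\mathbf k\cdot\mathbf q||w_l|^2$. The Cauchy-Schwarz inequality gives $\sum_l(\int_{\mathbf k}|w_l|)^2\le\chi_0(q)T_2$, where $\chi_0$ is the Lindhard function,

$$\chi_0(q)=\int_{\mathbf k\in S}\frac1{2|\mathbf k\cdot\mathbf q|}=\frac1{4\pi}\Big[1-\sqrt{(1-4k_F^2/q^2)_+}\Big]\le\frac1{4\pi}\min\Big(1,\frac{2k_F}q\Big).$$

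On $S$ we have $|\mathbf k-\mathbf k'|\le q+2k_F$, so that $\big|q-|\mathbf k-\mathbf k'|\big|\le\max(q,2k_F)$. The second term is therefore at most $D^2k_FT_2=2U\kappa T_2$ in modulus.

The row sums of $|V_{l-l'}|$ are at most $2\pi D^2\min((N-1)q,\,2/d)$. The third term is therefore at most $2U\min((N-1)\kappa,1)\,T_2$ in modulus.

The second variation is thus positive for all $\mathbf q$ if $2U\min(N\kappa,1+\kappa)<1$, which is (11).

## Appendix D. Trial states

We place one copy of a radial orbital $\psi$ on each site of a square lattice of spacing $a=\sqrt{4\pi}\,d/\kappa$, identically in all layers. The supports are disjoint. The direct and exchange terms cancel within an orbital, and there is no exchange between orbitals. By fourfold symmetry, (5) becomes

$$W=-2\pi D^2P_2(\cos\theta)\sum_{\mathbf G}|\hat\rho(\mathbf G)|^2G\sum_{j=1}^{N-1}\Big(1-\frac jN\Big)e^{-jGd}.$$

Since $P_2(\cos\theta)\ge1/2$, the energy $e$ decreases with $N$. It suffices to show $e<0$ for the smallest $N$ considered.

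**D.1 Two or more layers.** Take $N=2$ and $\kappa\le0.1$, so that $a>35.4\,d$. Let $\psi\propto e^{-r^2/2d^2}$, cut off smoothly between $4d$ and $5d$ with slope at most $2/d$. The Gaussian has weight $e^{-16}$ beyond $4d$. The cutoff therefore changes the kinetic energy by less than $10^{-4}/d^2$, and the energy of a vertical pair by less than $10^{-4}D^2/d^3$.

Without the cutoff, the kinetic energy per particle is $1/d^2$. A vertical pair has energy $-JP_2(\cos\theta)D^2/d^3$, where

$$J=\int_0^\infty s^2e^{-s-s^2/2}ds=\sqrt{2\pi e}\;\mathrm{erfc}(1/\sqrt2)-1>0.3113,$$

and $e$ in this formula is Euler's number.

Orbitals on sites a distance $R$ apart are separated by more than $0.717R$. We have $V\le D^2/r^3$, and the lattice sum obeys $\sum_{\mathbf R\ne0}R^{-3}<9.04/a^3$. All other pairs therefore contribute less than $1.2\,U\kappa^3/d^2$ per particle. Altogether,

$$\frac{e\,d^2}n\le1.0001-U\big[0.3113\,P_2(\cos\theta)-0.0013\big]\le1.0001-0.3087\,UP_2(\cos\theta).$$

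This is negative for $UP_2(\cos\theta)\ge3.25$.

**D.2 Many layers.** Let $\theta=0$ and $u=4\pi\times0.47$, which exceeds $2\pi\times72/77$. By Appendix A, there is a normalised, smooth, radial, compactly supported $\psi$ with $\int|\nabla\psi|^2<u\int\psi^4$. Dilate it by the length $\ell=Md$, and let $h$ be the Fourier transform of the undilated $\psi^2$.

Let $\kappa\to0$ at fixed $d$, $M$ and $N$. Then $I/n=O(D^2/a^3)$ vanishes, and the sum in (14) becomes an integral:

$$\frac{\ell^2e}n\ \longrightarrow\ \int|\nabla\psi|^2-u\int_{\mathbf q}|h(\mathbf q)|^2\,\Phi_N(q/M).$$

As $N\to\infty$ and then $M\to\infty$, the last integral tends to $\int\psi^4$. We can thus fix $M$ and $N_0$ so that the limit is negative. Then $e<0$ for $N=N_0$ and all $\kappa$ up to some $\kappa_1$. Since $e$ decreases with $N$, the same holds for all $N\ge N_0$.

## References

[1] N T Zinner and G M Bruun, Eur. Phys. J. D **65**, 133 (2011).

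[2] M Babadi and E Demler, Phys. Rev. B **84**, 235124 (2011).

[3] J K Block, N T Zinner and G M Bruun, *Density wave instabilities of tilted fermionic dipoles in a multilayer geometry*, arXiv:1204.1822.

[4] F M Marchetti and M M Parish, *Density-wave phases of dipolar fermions in a bilayer*, arXiv:1207.4068.

[5] M Callegari, M M Parish and F M Marchetti, *Dipolar fermions in a multilayer geometry*, arXiv:1601.06988.

[6] B P van Zyl and W Ferguson, *Ordered phases in a bilayer system of dipolar fermions*, arXiv:1604.02582.

[7] D-W Wang, M D Lukin and E Demler, Phys. Rev. Lett. **97**, 180413 (2006).

[8] A G Volosniev, J R Armstrong, D V Fedorov, A S Jensen and N T Zinner, *Bound chains of tilted dipoles in layered systems*, arXiv:1112.2541.

[9] J-S You and D-W Wang, *Many-body formation and dissociation of a dipolar chain crystal*, arXiv:1403.7855.

[10] E H Lieb and W Thirring, in *Studies in Mathematical Physics* (Princeton University Press, 1976), p 269.

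[11] R L Frank, M Lewin, E H Lieb and R Seiringer, Phys. Rev. Lett. **106**, 150402 (2011); Duke Math. J. **162**, 435 (2013).

[12] R L Frank, D Gontier and M Lewin, *The periodic Lieb-Thirring inequality*, arXiv:2010.02981.

[13] D J Thouless, Nucl. Phys. **21**, 225 (1960).

[14] A Laptev, J. Funct. Anal. **151**, 531 (1997).
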